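\documentclass[12pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage{hyperref}

\allsectionsfont{\normalsize\centering\scshape}

\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Rep}{\textnormal{Rep}}
\newcommand{\inte}{\textnormal{int}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corl}[defi]{Corollary}

\title{\normalsize\bfseries SPLITTING SPACES OF HOMOMORPHISMS WITHOUT TRIANGULATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For a finitely generated cosimplicial group $L$ and a real linear algebraic group $G$, B. Villarreal showed that the degeneracy filtration of $\Hom(L_n,G)$ splits after one suspension. We give an elementary proof that uses neither the triangulation of semi-algebraic sets nor the decomposition theorem for simplicial spaces. We show directly that $\Hom(L_n,G)$ is a neighborhood retract, and then we cut its suspension along $n$ idempotents, one after another.
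\end{abstract}

\section{Introduction}

Let $L$ be a cosimplicial group whose terms $L_n$ are finitely generated, and let $G$ be a topological group. The spaces $\Hom(L_n,G)$, based at the trivial homomorphism, are the terms of a simplicial space. For $0\leq k\leq n$ write $S_k(L_n,G)\subset\Hom(L_n,G)$ for the union of the images of all composites of $k$ degeneracy maps, and let $S_{n+1}(L_n,G)$ be the base point. A. Adem and F. Cohen \cite{AC} proved that this filtration splits after suspension when $L_n=\Z^n$ and $G$ is closed in $GL_m(\CC)$. With E. Torres-Giese \cite{ACT} they raised the same problem for the quotients $F_n/\Gamma^q_n$ of the free groups by the terms of their descending central series. For algebraic groups, B. Villarreal obtained the following general answer \cite[Theorem 1.1]{V}.

\begin{theorem}\label{main}
If $L$ is a finitely generated cosimplicial group and $G$ is a real linear algebraic group, then for every $n\geq0$ there is a homotopy equivalence
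\[\Theta(n)\colon\Sigma\Hom(L_n,G)\longrightarrow\bigvee_{0\leq k\leq n}\Sigma\big(S_k(L_n,G)/S_{k+1}(L_n,G)\big),\]
natural in $L$ and in $G$.
\end{theorem}

The proof in \cite{V} rests on two substantial results. One is the simultaneous triangulation of a finite family of semi-algebraic sets \cite{Hi}, in a version allowing unbounded sets, which shows that the filtration consists of cofibrations. The other is the decomposition theorem of A. Adem, A. Bahri, M. Bendersky, F. Cohen and S. Gitler \cite[Theorem 1.6]{ABBCG}, which is proved with analogues of the James--Hopf maps. K. Iriye and D. Kishimoto \cite{IK} gave another proof of the latter, using colimits over posets with compatible systems of retractions.

In this note we dispense with both results, by means of two observations.

$\bullet$ The boundary of a closed semi-algebraic set in $\R^N$ is covered by finitely many closed pieces, each of which projects homeomorphically into $\R^{N-1}$. By induction, the set is a retract of a neighborhood (Proposition \ref{semi}). No cells are constructed, and unbounded sets need no special treatment.

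$\bullet$ In a simplicial space $X$, the idempotent $s_jd_{j+1}$ preserves the images of $s_0,\dots,s_{j-1}$. So the elementary splitting $\Sigma Y\simeq\Sigma A\vee\Sigma(Y/A)$ for a retract $A\subset Y$ can simply be repeated $n$ times. If the one space $X_n$ is a neighborhood retract, the idempotents also supply every cofibration that is needed (Proposition \ref{simp}).

Beyond general topology and the basic properties of cofibrations, including the Puppe sequence, the proof quotes only Hilbert's basis theorem and the Tarski--Seidenberg theorem. Both are already needed to triangulate $\Hom(L_n,G)$. The nilpotent case \cite[Corollary 1.2]{V} can be read off from the construction.

\begin{corl}\label{nil}
For $G$ Zariski closed in $GL_m(\CC)$ and all $n,q\geq1$,
\[\Sigma\Hom(F_n/\Gamma^q_n,G)\simeq\bigvee_{1\leq k\leq n}\ \bigvee^{\binom nk}\Sigma\big(\Hom(F_k/\Gamma^q_k,G)/S_1(F_k/\Gamma^q_k,G)\big).\]
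\end{corl}

With one more quoted result, which plays no part in Theorem \ref{main}, the same argument gives the equivariant statement of \cite{V}. Let $\Rep(L_n,G)$ and $\overline S_k(L_n,G)$ be the quotients of $\Hom(L_n,G)$ and $S_k(L_n,G)$ by conjugation.

\begin{theorem}\label{equi}
When $G$ is a compact Lie group, $\Theta(n)$ is a $G$-homotopy equivalence. Consequently
\[\Sigma\Rep(L_n,G)\simeq\bigvee_{0\leq k\leq n}\Sigma\big(\overline S_k(L_n,G)/\overline S_{k+1}(L_n,G)\big).\]
\end{theorem}

The individual tools are classical, and our contribution is the short route through them. Lemma \ref{borsuk} belongs to K. Borsuk's theory of retracts \cite{Bo}. The statement of Proposition \ref{semi} is a well known consequence of triangulation (see \cite{DK} for stronger results), and the step in our proof that uses signs of derivatives is Thom's lemma \cite[Section 2.5]{BCR}. The splitting of a retract is also the basic step in \cite{IK}. Removing degeneracies one at a time imitates the usual normalization of a simplicial abelian group, and the idea that local conditions on the terms of a simplicial space force its cofibration conditions appears in work of L. G. Lewis \cite{Le}. The second part of \cite{V}, on $E_\infty$-ring spaces, is a separate matter that we do not address.

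\section{Homotopy Stable Decompositions}

\subsection{Spaces of Homomorphisms}

As in \cite{V}, a real linear algebraic group is an algebraic subset $G\subset\R^d$ with polynomial multiplication and inversion. Zariski closed subgroups of $GL_m(\R)$ or $GL_m(\CC)$ take this form under $g\mapsto(g,g^{-1})$.

Give $\Hom(\Gamma,G)$ the topology of pointwise convergence, which is functorial in $\Gamma$ and in $G$. If $\Gamma$ has $r$ generators, evaluation on them embeds $\Hom(\Gamma,G)$ in $G^r$, because every other value of a homomorphism is a fixed word in these $r$ values. The image is cut out by the relations of $\Gamma$. These are polynomial equations, and by Hilbert's basis theorem finitely many of them suffice. Thus $\Hom(\Gamma,G)$ is the zero set of finitely many polynomials on $\R^{dr}$.

\subsection{Retractions onto Semi-algebraic Sets}

\begin{defi}
A \emph{neighborhood retract}, or \emph{NR}, is a closed subset of $\R^N$, possibly empty, that is a retract of an open subset of $\R^N$.
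\end{defi}

Products of NRs are NRs. A retract of an NR is closed, so composing the two retractions shows that it is an NR as well.

\begin{lemma}\label{borsuk}
\emph{(a)} If $A$, $B$ and $A\cap B$ are NRs in $\R^N$, then so is $A\cup B$.

\emph{(b)} If $C\subset Y$ are NRs in $\R^N$, then the inclusion $C\hookrightarrow Y$ is a cofibration.
\end{lemma}

\begin{proof}
(a) We may assume that $A$ and $B$ are nonempty. Choose retractions $r_A\colon U_A\to A$ and $r_B\colon U_B\to B$ of open sets, and a retraction $r\colon W\to A\cap B$ of a closed neighborhood. The closed sets
\[P=\{x\mid d(x,A)\leq d(x,B)\},\qquad Q=\{x\mid d(x,B)\leq d(x,A)\}\]
cover $\R^N$, and they meet $A\cup B$ in $A$ and in $B$ respectively. By Tietze's theorem there is a map $g\colon\R^N\to\R^N$ equal to the identity on $A\cup B$ and to $r$ on $P\cap Q\cap W$. The three closed sets
\[P\setminus g^{-1}(U_A),\qquad Q\setminus g^{-1}(U_B),\qquad (P\cap Q)\setminus\inte W\]
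miss $A\cup B$. Let $U$ be the complement of their union. The maps $r_Ag$ on $U\cap P$ and $r_Bg$ on $U\cap Q$ both equal $r$ on the overlap, and together they retract $U$ onto $A\cup B$.

(b) By (a), the set $T=(Y\times\{0\})\cup(C\times[0,1])$ is an NR in $\R^{N+1}$. Let $r\colon U\to T$ be a retraction of an open set. The points $y\in Y$ with $\{y\}\times[0,1]\subset U$ form an open neighborhood of $C$ in $Y$. Choose a map $u\colon Y\to[0,1]$ equal to $1$ on $C$ and to $0$ outside this neighborhood. Then $(y,t)\mapsto r(y,tu(y))$ retracts $Y\times[0,1]$ onto $T$, which gives the homotopy extension property.
\end{proof}

A subset of $\R^N$ is \emph{semi-algebraic} if membership in it is determined by the signs ($+$, $0$ or $-$) of finitely many polynomials. The Tarski--Seidenberg theorem \cite[Theorem 2.2.1]{BCR} says that the projection $\pi\colon\R^{N-1}\times\R\to\R^{N-1}$ takes semi-algebraic sets to semi-algebraic sets.

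\begin{prop}\label{semi}
Every closed semi-algebraic set $C\subset\R^N$ is an NR.
\end{prop}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $f$ be the product of the nonzero polynomials in a description of $C$, and put $Z=C\cap f^{-1}(0)$. Near a point where $f\neq0$ all the signs are constant, so $\partial C\subset Z$. It is enough to find a retraction $r\colon U\to Z$ of an open set. Indeed, the identity on $C$ and $r$ on $U\setminus\inte C$ then agree on $\partial C$, and they retract the open set $U\cup\inte C$ onto $C$.

Let $m=\deg f$. Take as last basis vector one on which the top degree part of $f$ does not vanish. After scaling, $f(x,t)$ is then monic of degree $m$ in the last coordinate $t$. Cover $Z$ by the closed semi-algebraic sets
\[Z_\sigma=\{z\in Z\mid \sigma_l\,\partial_t^{\,l}f(z)\geq0\text{ for }1\leq l\leq m\},\qquad\sigma\in\{\pm1\}^m.\]

We claim that $\pi$ is injective on $Z_\sigma$. Fix $x$, write $p(t)=f(x,t)$, and put
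\[J_i=\{t\mid\sigma_l\,p^{(l)}(t)\geq0\text{ for }i<l\leq m\}.\]
If $J_i$ is convex, then $p^{(i)}$ is monotone on it, and so $J_{i-1}$ is convex. Starting from $J_m=\R$, we find that $J_0$ is convex and that $p$ is monotone on it. Being a nonzero polynomial, $p$ has at most one zero in $J_0$. This is the claim.

The roots of a monic polynomial are bounded in terms of its coefficients, so $\pi$ is also proper on $Z$. Hence $\pi$ maps any closed semi-algebraic $T\subset Z_\sigma$ homeomorphically onto a closed set $\pi(T)$, which is semi-algebraic by Tarski--Seidenberg. By induction there is a retraction $\rho\colon V\to\pi(T)$ of an open set, and $(\pi|_T)^{-1}\rho\,\pi$ retracts $\pi^{-1}(V)$ onto $T$. So every such $T$ is an NR.

Now form $Z$ by adding the sets $Z_\sigma$ one at a time. Each meets the union of its predecessors in a closed semi-algebraic subset of itself, so Lemma \ref{borsuk}(a) applies at every step, and $Z$ is an NR.
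\end{proof}

\subsection{Idempotents and Simplicial Spaces}

From now on spaces and maps are based, and $\Sigma$ is the reduced suspension. All base points that occur are nondegenerate by Lemma \ref{borsuk}(b), so unreduced suspensions have the same homotopy types.

\begin{lemma}\label{cut}
Let $*\in B\subset Y$ be NRs, let $e\colon Y\to Y$ satisfy $e^2=e$ and $e(B)\subset B$, and put $A=e(Y)$. Then $A$, $A\cap B$ and $A\cup B$ are NRs, and
\[\Sigma\bar e+\Sigma q\colon\Sigma(Y/B)\longrightarrow\Sigma\big(A/(A\cap B)\big)\vee\Sigma\big(Y/(A\cup B)\big)\]
is a homotopy equivalence. Here $\bar e$ is induced by $e$, $q$ is the quotient map, and the sum is formed with the suspension coordinate.
\end{lemma}

\begin{proof}
The map $e$ retracts $Y$ onto $A$ and $B$ onto $A\cap B$, so both are NRs. By Lemma \ref{borsuk}, $A\cup B$ is an NR and $A\cup B\hookrightarrow Y$ is a cofibration. Collapsing $B$, we get a cofibration from $A'=A/(A\cap B)=(A\cup B)/B$ to $Y'=Y/B$, with left inverse $\bar e$ and quotient $Y''=Y/(A\cup B)$. For any space $E$, its Puppe sequence \cite[Chapter 8]{May} is an exact sequence of groups
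\[[\Sigma^2Y',E]\to[\Sigma^2A',E]\to[\Sigma Y'',E]\xrightarrow{\,q^*}[\Sigma Y',E]\to[\Sigma A',E].\]
The first and last arrows have sections $\bar e^*$. Thus $q^*$ is injective, and every element of $[\Sigma Y',E]$ is uniquely a product $\bar e^*(a)\cdot q^*(b)$. In other words $\Sigma\bar e+\Sigma q$ induces a bijection on $[-,E]$ for every $E$, so it is a homotopy equivalence.
\end{proof}

Let $X$ be a based simplicial space with faces $d_i$ and degeneracies $s_i$. For $0\leq k\leq n$, let $S^k(X_n)$ be the union of the images of the $k$-fold degeneracies $X_{n-k}\to X_n$, and let $S^{n+1}(X_n)=\{*\}$.

\begin{prop}\label{simp}
If $X_n$ is an NR, then there is a homotopy equivalence
\[\Theta(n)\colon\Sigma X_n\longrightarrow\bigvee_{0\leq k\leq n}\Sigma\big(S^k(X_n)/S^{k+1}(X_n)\big),\]
natural for maps of based simplicial spaces.
\end{prop}

\begin{proof}
For $0\leq j<n$, the map $e_j=s_jd_{j+1}$ is an idempotent of $X_n$ with image $A_j=s_j(X_{n-1})$. For $i<j$ we have the simplicial identities
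\begin{equation}\label{ids}
d_{j+1}s_i=s_id_j,\qquad s_js_i=s_is_{j-1},
\end{equation}
and therefore $e_j(A_i)\subset A_i$. For $0\leq j\leq n$ and $I\subset\{0,\dots,j-1\}$ put
\[Y_I=\bigcap_{i\in I}A_i,\qquad B^j_I=\{*\}\cup\bigcup_{i<j,\ i\notin I}(Y_I\cap A_i),\]
where $Y_\emptyset=X_n$. For $j=0$ the only such pair is $(X_n,\{*\})$, a pair of NRs. Suppose that $j<n$ and that $(Y_I,B^j_I)$ is a pair of NRs. It is preserved by $e_j$, and $e_j(Y_I)=Y_I\cap A_j=Y_{I\cup\{j\}}$. So Lemma \ref{cut} gives an equivalence
\[\Sigma\big(Y_I/B_I^j\big)\longrightarrow\Sigma\big(Y_{I\cup\{j\}}/B^{j+1}_{I\cup\{j\}}\big)\vee\Sigma\big(Y_I/B_I^{j+1}\big),\]
and shows that the two new pairs consist of NRs. After $n$ rounds we have an equivalence
\begin{equation}\label{fine}
\Sigma X_n\longrightarrow\bigvee_{I\subset\{0,\dots,n-1\}}\Sigma\big(Y_I/B^n_I\big).
\end{equation}
It is built from the $e_j$, quotient maps and pinch maps, so it commutes with simplicial maps.

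It remains to group the summands. For $I=\{i_1<\dots<i_k\}$ write $s_I=s_{i_k}\cdots s_{i_1}$. Then $Y_I=s_I(X_{n-k})$, by induction on $k$: with $j=i_k$ and $J=I\setminus\{j\}$, the first identity in \eqref{ids} and the surjectivity of face maps give
\[Y_I=e_j(Y_J)=s_jd_{j+1}s_J(X_{n-k+1})=s_js_Jd_{j+2-k}(X_{n-k+1})=s_I(X_{n-k}).\]
The second identity puts every $k$-fold degeneracy in the form $s_I$. Thus, for $k\leq n$, the space $S^k(X_n)$ consists of the points lying in at least $k$ of the $A_i$. It has a finite closed cover by the $Y_I$ with $|I|=k$. Two different sets of this cover meet inside $S^{k+1}(X_n)$, and $Y_I\cap S^{k+1}(X_n)=B_I^n$. Hence the inclusions induce a homeomorphism
\[\bigvee_{|I|=k}Y_I/B^n_I\cong S^k(X_n)/S^{k+1}(X_n),\]
and \eqref{fine} is the required map.
\end{proof}

\subsection{The Decomposition of \texorpdfstring{$\Hom(L_n,G)$}{Hom(Ln,G)}}

\begin{proof}[Proof of Theorem \ref{main}]
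The space $\Hom(L_n,G)$ is the zero set of finitely many real polynomials, so it is an NR by Proposition \ref{semi}. Apply Proposition \ref{simp} to $X=\Hom(L,G)$. Morphisms of cosimplicial groups and continuous homomorphisms $G\to G'$ induce based simplicial maps, which gives naturality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nil}]
Here $X_n$ is the space of $n$-tuples in $G$ that generate a nilpotent subgroup of class less than $q$, with the faces and degeneracies of the nerve of $G$. So $A_i$ is the set of tuples with $1$ in position $i+1$. If $|I|=n-k$ with $k\geq1$, deleting the positions prescribed by $I$ identifies $(Y_I,B_I^n)$ with $(X_k,S^1(X_k))$. If $|I|=n$, then $Y_I$ is a point. Now use \eqref{fine}.
\end{proof}

\subsection{The Equivariant Decomposition}

Let $G$ be a compact Lie group. We use the following case of a theorem of J. Jaworowski (\cite{Ja}, see also \cite[Section 5.2]{tD}). \emph{Let $Y$ be a closed invariant subset of a finite dimensional orthogonal representation of $G$. If $Y^H$ is an NR for every closed subgroup $H$, then $Y$ is an equivariant retract of an invariant open neighborhood.} The general theorem also asks for finitely many orbit types, which is automatic inside a representation.

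\begin{proof}[Proof of Theorem \ref{equi}]
Embed $G$ in some $O(m)$. A compact group of real matrices is an algebraic set \cite{OV}, so $Y=\Hom(L_n,G)$ is an invariant algebraic subset of a space $V$ of tuples of matrices, on which $G$ acts orthogonally by conjugation. Each $Y^H=Y\cap V^H$ is algebraic, hence an NR by Proposition \ref{semi}. By Jaworowski's theorem, $Y$ is an equivariant NR.

Lemma \ref{borsuk} holds for equivariant NRs: in its proof, choose $W$ invariant and average $g$ and $u$ over $G$, so that $g$ becomes equivariant and $u$ invariant. The maps $e_j$ commute with conjugation. The proofs of Lemma \ref{cut} and Proposition \ref{simp} therefore apply unchanged, with $E$ a based $G$-space and $[-,E]$ the set of based $G$-homotopy classes. So $\Theta(n)$ is a $G$-homotopy equivalence. Passing to orbit spaces, which commutes with suspensions, wedges and quotients, gives the second statement.
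\end{proof}

\end{document}
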